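\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\boxi}{\operatorname{box}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\last}{\operatorname{last}}

\title{Boxicity and Treewidth: The Exact Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{boxicity} $\boxi(G)$ of a graph $G$ is the least $d$ for which $G$ is the
intersection graph of axis-parallel boxes in $\mathbb{R}^d$. Chandran and Sivadasan
proved that $\boxi(G)\le \tw(G)+2$, where $\tw(G)$ is the treewidth, and found graphs of
treewidth at most $k$ and boxicity at least $k-2\sqrt{k}$. The upper bound has since been
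lowered to $\tw(G)+1$, a value known to be attained for treewidth $1$ and $2$.

We close the remaining gap: for every $k\ge 1$, the maximum boxicity of a graph of
treewidth $k$ is exactly $k+1$. We also show that there are $k$-trees of boxicity
$(1-o(1))k$, where the previous lower bound was about $k/2$. Hence the maximum boxicity of
a chordal graph with clique number $\omega$ is $(1-o(1))\omega$.
\end{abstract}

\section{Introduction}

\subsection{Boxicity}

A \emph{$d$-dimensional box} is a product of $d$ closed intervals of the real line. A
\emph{box representation} of a graph assigns a box to each vertex so that two distinct
vertices are adjacent exactly when their boxes intersect. The \emph{boxicity} $\boxi(G)$,
defined by Roberts \cite{Roberts}, is the smallest dimension in which $G$ has such a
representation. Thus the graphs of boxicity at most $1$ are the interval graphs. Already
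the recognition of graphs of boxicity at most $2$ is NP-complete \cite{Kratochvil}.

Much of the work on this parameter asks how large it can be in a given class. The maximum
is $\lfloor n/2\rfloor$ for graphs on $n$ vertices \cite{Roberts}, $2$ for outerplanar
graphs \cite{Scheinerman} and $3$ for planar graphs \cite{Thomassen}. For graphs of Euler
genus $g$ it is $\Theta(\sqrt{g\log g})$ \cite{ScottWood}. Upper bounds are also known in
terms of an excluded minor \cite{EW}, and in terms of degeneracy and maximum degree
\cite{MM}.

\subsection{Treewidth}

The treewidth $\tw(G)$ measures how small the pieces can be made when $G$ is assembled in
a tree-like way; the definition is recalled in Section~\ref{sec:defs}. Chandran and
Sivadasan \cite{CS} proved that $\boxi(G)\le\tw(G)+2$ for every graph $G$. They also
constructed, for each $k$, a graph of treewidth at most $k$ and boxicity at least
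$k-2\sqrt{k}$. Dvo\v{r}\'ak, Gon\c{c}alves, Lahiri, Tan and Ueckerdt \cite{DGLTU} later
showed that $G$ is a touching graph of comparable boxes in dimension $\tw(G)+1$. In
particular $\boxi(G)\le \tw(G)+1$.

As recorded in \cite{BCR}, Chandran and Sivadasan conjectured that boxicity $k+1$ is
attained in treewidth $k$ for every $k$, and indeed by a $k$-tree. This is easy for
$k=1$, and Bohra, Chandran and Raju \cite{BCR} proved it for $k=2$. For larger $k$ we know
of no general lower bound beyond the one in \cite{CS}. For $k$-trees, and for chordal
graphs of treewidth $k$, the known examples have boxicity about $k/2$ \cite{BCR,CozRob}.

\section{Our Results}

The main result determines the best possible bound on boxicity in terms of treewidth.

\medskip\noindent
\textbf{Theorem.} \emph{For every $k\ge1$, the maximum boxicity of a graph of treewidth
$k$ is exactly $k+1$.}

\medskip
The new part is the lower bound, Theorem~\ref{thm:lower}. The upper bound follows from
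\cite{DGLTU}; a short direct proof is included in Section~\ref{sec:upper}.

Our starting point is a multigraph which Chandran and Sivadasan \cite{CS} attach to a
clique in a box representation. It has one edge for each coordinate, so it has a tree
component when there are too few coordinates. They refute a tree component by adding a
clique of the same size, and this is the source of their loss of order $\sqrt{k}$. We add
a tree instead, and arrange that this costs no width at all. That already gives boxicity
at least $k$. For the last dimension we choose a smallest tree component over a family of
cliques with $k+1$ vertices, and study the effect of exchanging one vertex. Here we use
the fact that, among many pairwise non-adjacent common neighbours of a clique, one lies
inside the clique in some coordinate. The planar case of this fact appears in \cite{BCR}.

\medskip\noindent
\textbf{Consequences on special graphs.} The graphs of Theorem~\ref{thm:lower} are not
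chordal when $k\ge2$. So we do not settle the conjecture in its stronger form, which asks
for a $k$-tree, and that form remains open for $k\ge3$. By a different argument we prove
it asymptotically.

\medskip\noindent
\textbf{Theorem.} \emph{There are $k$-trees of boxicity $k-O(k\log\log k/\log k)$.}

\medskip
The table compares the bounds on the maximum boxicity.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Graph class & Earlier lower bound & New lower bound & Upper bound\\ \hline\hline
Treewidth $k$ & $k-2\sqrt{k}$ & $k+1$ & $k+1$\\ \hline
$k$-trees & $\lfloor k/2\rfloor$ & $(1-o(1))k$ & $k+1$\\ \hline
Chordal, clique number $\omega$ & $\lceil\omega/2\rceil$ & $(1-o(1))\omega$ & $\omega$\\ \hline
\end{tabular}
\end{center}

\noindent
The main theorem also shows that the bound of \cite{DGLTU} on comparable box dimension is
sharp for every treewidth.

\section{Tree Decompositions and Two Universal Graphs}\label{sec:defs}

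For a set $K$ we write $K+v$ for $K\cup\{v\}$ and $K-v$ for $K\setminus\{v\}$. We use the
theorems of Ramsey and Tur\'an and K\H{o}nig's infinity lemma in their standard forms;
see \cite{Diestel}.

\begin{defn}
A \textbf{tree decomposition} of $G$ is a family of subsets of $V(G)$, called
\textbf{bags} and indexed by the nodes of a tree, such that the ends of every edge lie in
a common bag, and the bags containing any given vertex form a non-empty subtree. The
\textbf{treewidth} of $G$ is the least $k$ for which there is a tree decomposition whose
bags have at most $k+1$ vertices. A \textbf{$k$-tree} is a graph built from $K_{k+1}$ by
repeatedly adding a vertex whose neighbourhood is a clique on $k$ vertices.
\end{defn}

A $k$-tree is chordal and has clique number $k+1$. Every chordal graph $G$ satisfies
$\tw(G)=\omega(G)-1$.

\begin{defn}\label{def:universal}
Fix $k\ge1$. We define finite graphs $U_0,U_1,\dots$, each with a family of bags of size
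$k+1$. A \textbf{base} is a $k$-element subset of a bag. Let $U_0=K_{k+1}$, with its
vertex set as the only bag. To obtain $U_{n+1}$, keep $U_n$ and its bags. For every base
$X$ of $U_n$ and every $N\subseteq X$, add a new vertex $v$ with neighbourhood $N$, and
declare $X+v$ a bag. Let $U_\infty$ be the union of the graphs $U_n$.

The graphs $C_0,C_1,\dots$ and $C_\infty$ are defined in the same way, except that only
$N=X$ is used.
\end{defn}

Joining each new bag $X+v$ to an earlier bag containing $X$ gives a tree decomposition.
Since $U_n$ contains $K_{k+1}$, we have $\tw(U_n)=k$. Each $C_n$ is a $k$-tree, and all
its bags are cliques.

\begin{lem}\label{lem:ext}
Let $X$ be a base of $U_\infty$, let $N\subseteq X$, and let $F$ be a finite set of
vertices. There is a vertex $v\notin F\cup X$ such that $X+v$ is a bag and the set of
neighbours of $v$ in $F\cup X$ is $N$. The same holds in $C_\infty$ with $N=X$.
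\end{lem}

\begin{proof}
Choose $n$ such that $F\subseteq V(U_n)$ and $X$ is a base of $U_n$. Take the vertex added
for $(X,N)$ in $U_{n+1}$. The argument for $C_\infty$ is identical.
\end{proof}

Call a box representation \emph{generic} if, in each coordinate, all the left and right
endpoints of all the intervals are distinct.

\begin{lem}\label{lem:compact}
Let $d\ge1$. If $\boxi(U_n)\le d$ for every $n$, then $U_\infty$ has a generic
$d$-dimensional box representation. The same holds for $C_n$ and $C_\infty$.
\end{lem}

\begin{proof}
A representation of a finite graph can be padded to dimension $d$, and then made generic
by enlarging the intervals slightly. Record the linear order of the endpoints in each
coordinate; these orders determine which boxes intersect. Each $U_n$ has finitely many
records, and at least one. A record for $U_{n+1}$ restricts to a record for $U_n$. By
K\H{o}nig's lemma there is a compatible sequence of records. Its union consists of $d$
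countable linear orders, and each of these embeds in $\mathbb{R}$.
\end{proof}

\section{Box Representations and the Multigraph of a Clique}\label{sec:sides}

Fix a generic $d$-dimensional box representation of a graph. Let $[\ell_i(v),r_i(v)]$ be
the interval of $v$ in coordinate $i$. We say that $u$ \emph{meets} $v$ if their boxes
intersect, that is, if $u$ and $v$ are equal or adjacent.

Coordinate $i$ has two \emph{sides}, $(i,+)$ and $(i,-)$. The side opposite to $\sigma$ is
denoted by $\bar\sigma$. Put
\[
h_{(i,+)}(v)=r_i(v),\qquad h_{(i,-)}(v)=-\ell_i(v).
\]
We say that $u$ \emph{precedes} $v$ on $\sigma$ if $h_\sigma(u)<h_\sigma(v)$. This is a
strict linear order on the vertices. We say that $\sigma$ \emph{separates $u$ from $y$} if
$h_\sigma(u)+h_{\bar\sigma}(y)<0$. For $\sigma=(i,+)$ this means $r_i(u)<\ell_i(y)$. If
$u$ meets $y$, then $h_\sigma(u)+h_{\bar\sigma}(y)>0$ for all $\sigma$. Otherwise some side
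separates $u$ from $y$.

\begin{lem}\label{lem:sep}
Suppose that $\sigma$ separates $u$ from $y$.
\begin{enumerate}
\item[(a)] On $\sigma$, the vertex $u$ precedes every vertex that meets $y$. On
$\bar\sigma$, the vertex $y$ precedes every vertex that meets $u$.
\item[(b)] If $u$ meets $u'$ and $\bar\sigma$ separates $u'$ from $y'$, then $y$ does not
meet $y'$.
\end{enumerate}
\end{lem}

\begin{proof}
If $w$ meets $y$, then $h_\sigma(u)<-h_{\bar\sigma}(y)<h_\sigma(w)$. The second half of (a)
is symmetric. For (b), we have
$h_{\bar\sigma}(y)+h_\sigma(y')<-h_\sigma(u)-h_{\bar\sigma}(u')<0$.
\end{proof}

\begin{defn}
Let $K$ be a finite non-empty clique. The first vertex of $K$ on a side $\sigma$
\textbf{owns} $\sigma$ in $K$. The second vertex, if there is one, is the \textbf{heir} of
$\sigma$ in $K$. The multigraph $H(K)$ has vertex set $K$ and one edge for each
coordinate, joining the owners of its two sides. This edge is a loop if the owners
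coincide.
\end{defn}

The degree of a vertex in $H(K)$ is the number of sides it owns. If $u$ is deleted from
$K$, the sides owned by $u$ pass to their heirs and all other sides keep their owners. A
\emph{tree component} of $H(K)$ is a component that is a tree, so it has no loops and no
parallel edges. We identify a component with its vertex set.

\begin{lem}\label{lem:count}
If $Y\subseteq K$ is incident with at most $|Y|-j$ edges of $H(K)$, then $Y$ contains at
least $j$ tree components of $H(K)$.
\end{lem}

\begin{proof}
Let $Y_1,\dots,Y_m$ be the components of the multigraph induced on $Y$. Each edge incident
with $Y$ is incident with exactly one $Y_i$. The set $Y_i$ is incident with at least
$|Y_i|-1$ edges, with equality only if it is a tree component of $H(K)$. Now sum over $i$.
\end{proof}

\section{Treewidth vs Boxicity: The Upper Bound}\label{sec:upper}

The theorem of this section is known \cite{DGLTU}. We derive it by modifying the
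construction of \cite{CS}, so that the colour classes also do the work of the extra
depth-first coordinate used there. The following statement collects the properties of
normalized tree decompositions proved in \cite{CS}.

\begin{lem}[Chandran and Sivadasan \cite{CS}]\label{lem:normal}
Let $\tw(G)=k$. There are a rooted tree with node set $V(G)$ and a colouring
$\theta:V(G)\to\{0,\dots,k\}$ with the following property. For each edge of $G$, one end
$u$ is an ancestor of the other end $v$, and $u$ is the only vertex of colour $\theta(u)$
on the tree path from $u$ to $v$.
\end{lem}

\begin{thm}\label{thm:upper}
Every graph $G$ satisfies $\boxi(G)\le\tw(G)+1$.
\end{thm}

\begin{proof}
Let $\pi$ be a preorder numbering of the tree in Lemma~\ref{lem:normal}, and let
$\last(v)$ be the largest number in the subtree rooted at $v$. For $0\le i\le k$, let
$a_i(v)$ be the minimum of $\pi(v)$ and the numbers of the neighbours of $v$ of colour
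$i$. Define
\[
I_i(v)=\begin{cases}[\pi(v),\pi(v)]&\text{if }\theta(v)=i,\\
[a_i(v),\last(v)]&\text{otherwise.}\end{cases}
\]

Let $uv$ be an edge, with $u$ an ancestor of $v$. If $\theta(u)=i$, then $\theta(v)\ne i$
and both $I_i(u)$ and $I_i(v)$ contain $\pi(u)$. If $\theta(u)\ne i$, both contain
$\pi(v)$.

Now let $x,y$ be non-adjacent, with $\pi(x)<\pi(y)$. If $x$ is not an ancestor of $y$, then
$\last(x)<\pi(y)$, and their intervals are disjoint for $i=\theta(y)$. If $x$ is an
ancestor of $y$, take $i=\theta(x)$. A neighbour $u$ of $y$ with $\theta(u)=i$ and
$\pi(u)<\pi(x)$ would be an ancestor of $y$, and $x$ would lie on the path from $u$ to
$y$. Lemma~\ref{lem:normal} excludes this. Hence $a_i(y)>\pi(x)$, and $I_i(x)$ and $I_i(y)$
are disjoint.
\end{proof}

\section{Tightness Result}\label{sec:lower}

\begin{thm}\label{thm:lower}
For every $k\ge1$ there is a graph of treewidth $k$ and boxicity $k+1$. In fact,
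$\boxi(U_n)=k+1$ for all sufficiently large $n$.
\end{thm}

Each $U_n$ is an induced subgraph of the next and has treewidth $k$. By
Theorem~\ref{thm:upper} and Lemma~\ref{lem:compact}, it is therefore enough to show that
$U_\infty$ has no generic $k$-dimensional box representation. \emph{Throughout this
section we assume that it has one, and we fix it.} Thus every multigraph $H(K)$ has $k$
edges.

\subsection{Cliques on $k$ vertices}

\begin{lem}\label{lem:own}
If a clique $K$ is contained in a bag, then every vertex of $K$ owns a side in $K$.
Consequently, every tree component of $H(K)$ has at least two leaves.
\end{lem}

\begin{proof}
Let $u\in K\subseteq B$, where $B$ is a bag. Lemma~\ref{lem:ext}, applied to the base
$B-u$, gives a vertex $y$ that meets every vertex of $K-u$ but does not meet $u$. By
Lemma~\ref{lem:sep}(a), $u$ owns any side that separates $u$ from $y$.
\end{proof}

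\begin{lem}\label{lem:notree}
If a base $S$ is a clique, then $H(S)$ has no tree component.
\end{lem}

\begin{proof}
Suppose that $T$ is a tree component. Let $z$ be a leaf of $T$, and let $\varphi$ be the
only side it owns in $S$. Let $w$ be the heir of $\varphi$ if this heir lies in $T$, and
any vertex of $T-z$ otherwise. Then
\begin{equation}\label{eq:same}
\text{each vertex of $T\setminus\{z,w\}$ owns the same sides in $S-z$ as in $S$.}
\end{equation}

Root $T$ at $w$. Working away from the root, we use Lemma~\ref{lem:ext} to choose distinct
vertices $y_t\notin S$ for $t\in T$. Choose $y_w$ so that $S+y_w$ is a bag and the
neighbours of $y_w$ in $S$ are those of $S-w$. If $t\ne w$ has parent $t'$, put
$X_t=(S-z)+y_{t'}$. Choose $y_t$ so that $X_t+y_t$ is a bag, $y_t$ is adjacent to every
vertex of $X_t-t$, and $y_t$ is not adjacent to $t$. This is possible because $X_t$ is a
base: it lies in the bag $S+y_w$ if $t'=w$, and in the bag $X_{t'}+y_{t'}$ otherwise.

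For each $t\in T$, let $\sigma_t$ be a side separating $t$ from $y_t$. We claim that $t$
owns $\sigma_t$ in $S$. If $t\in\{w,z\}$, then $y_t$ is adjacent to all of $S-t$, and the
claim follows from Lemma~\ref{lem:sep}(a). Otherwise $y_t$ is adjacent to all of
$S\setminus\{z,t\}$. Then $t$ owns $\sigma_t$ in $S-z$, and the claim follows
from~\eqref{eq:same}.

So the coordinate of $\sigma_t$ is an edge of $T$ incident with $t$. As $T$ has only
$|T|-1$ edges, two distinct vertices $t,t'$ select the same edge. They are its two ends,
and $\sigma_{t'}=\bar\sigma_t$. One of them is the parent of the other, so $y_t$ is
adjacent to $y_{t'}$. Since $t$ meets $t'$, this contradicts Lemma~\ref{lem:sep}(b).
\end{proof}

We record two consequences.

\begin{lem}\label{lem:feed}
Let a bag $Q$ be a clique, let $T$ be a tree component of $H(Q)$, and let
$u\in Q\setminus T$. Then $u$ owns a side in $Q$ whose heir lies in $T$.
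\end{lem}

\begin{proof}
Otherwise $T$ is also a tree component of $H(Q-u)$, contrary to Lemma~\ref{lem:notree}.
\end{proof}

\begin{lem}\label{lem:oneloop}
If a base $S$ is a clique, then no vertex has two loops in $H(S)$.
\end{lem}

\begin{proof}
If $q$ has two loops, then the $k-1$ vertices of $S-q$ are incident with at most $k-2$
edges. This contradicts Lemmas~\ref{lem:count} and~\ref{lem:notree}.
\end{proof}

\subsection{Cliques on $k+1$ vertices}

\begin{defn}\label{def:config}
A \textbf{configuration} is a tuple $(S,p,p^-,p^+,c)$, where $S$ is a base that is a
clique, $p,p^-,p^+$ are vertices outside $S$, and $c$ is a coordinate, such that:
\begin{enumerate}
\item $S+p$ is a bag, and each of $p,p^-,p^+$ is adjacent to all of $S$;
\item $r_c(p^-)<\ell_c(p)$ and $r_c(p)<\ell_c(p^+)$;
\item for every side $\sigma$ and every $s\in S$, either all or none of $p,p^-,p^+$
precede $s$ on $\sigma$.
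\end{enumerate}
We call $Q=S+p$ the \textbf{clique of the configuration}.
\end{defn}

The side $(c,+)$ separates $p$ from $p^+$, and $(c,-)$ separates $p$ from $p^-$. By
Lemma~\ref{lem:sep}(a), $p$ owns both sides of $c$ in $Q$. So $p$ has a loop in $H(Q)$ and
lies in no tree component. On the other hand, $H(Q)$ has $k+1$ vertices and $k$ edges, so
it does have a tree component.

\begin{lem}\label{lem:config}
Let a base $S$ be a clique, and let $F$ be a finite set of vertices disjoint from $S$.
There is a configuration $(S,p,p^-,p^+,c)$ in which $p$ meets no vertex of $F$.
\end{lem}

\begin{proof}
Repeated use of Lemma~\ref{lem:ext} gives infinitely many pairwise non-adjacent vertices,
each of which is adjacent to all of $S$, forms a bag with $S$, and meets no vertex of $F$.
Infinitely many of them precede the same vertices of $S$ on each side. Colour each pair of
these by a coordinate in which their intervals are disjoint. By Ramsey's theorem, three of
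them have pairwise disjoint intervals in one coordinate $c$. Name them $p^-,p,p^+$ from
left to right.
\end{proof}

Let $(S,p,p^-,p^+,c)$ be a configuration with clique $Q$, and let $u\in S$. To
\emph{replace $u$} means to choose, by Lemma~\ref{lem:config}, a configuration
$(Q-u,q,q^-,q^+,c')$ in which $q$ meets none of $u,p^-,p^+$. Its clique is $Q'=(Q-u)+q$.
We shall use the following two facts.
\begin{itemize}
\item[(R1)] Each side is owned in $Q'$ either by $q$ or by its owner in $Q-u$.
\item[(R2)] If $u$ owns exactly one side $\varphi$ in $Q$, then $\varphi$ separates $u$
from $q$, and $q$ owns $\bar\varphi$ in $Q'$.
\end{itemize}
The first is immediate. For the second, Lemma~\ref{lem:sep}(a) shows that a side
separating $u$ from $q$ is owned by $u$ in $Q$, and that $q$ precedes all of $Q$ on the
opposite side.

The vertices $p^-$ and $p^+$ do not belong to $Q'$, but the box of $q$ has to avoid their
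boxes. The next lemma exploits this.

\begin{lem}\label{lem:sibling}
Suppose that $u\in S$ is replaced by $q$, and that $q$ owns both sides of a coordinate
$e\ne c$ in $Q'$. Then there is a side $\psi$, in a coordinate other than $c$, such that
$p$ owns $\psi$ in $Q-u$ and $q$ precedes all of $S$ on $\bar\psi$.
\end{lem}

\begin{proof}
Put $W=S-u$. The clique $W+q$ is a base, and $e$ is a loop at $q$ in $H(W+q)$. By
Lemma~\ref{lem:oneloop}, some $s\in W$ precedes $q$ on a side of $c$. Reflecting coordinate
$c$ and interchanging $p^-$ with $p^+$ if necessary, we may assume that this side is
$(c,+)$. Since $q$ meets $p$ and $s$ meets $p^+$,
\[
\ell_c(q)<r_c(p)<\ell_c(p^+)<r_c(s)<r_c(q).
\]
So the intervals of $q$ and $p^+$ intersect in coordinate $c$. Hence a side $\psi$ in some
other coordinate separates $p^+$ from $q$. By Lemma~\ref{lem:sep}(a), $q$ precedes all of
$S$ on $\bar\psi$, and $p^+$ precedes all of $W$ on $\psi$. By Property~3 of
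Definition~\ref{def:config}, $p$ also precedes all of $W$ on $\psi$. That is, $p$ owns
$\psi$ in $W+p=Q-u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $m$ be the smallest size of a tree component of $H(Q)$, taken over the cliques $Q$ of
all configurations. Configurations exist by Lemma~\ref{lem:config}, and $m\ge2$ by
Lemma~\ref{lem:own}.

\begin{claim}\label{cl:stable}
Let $Q$ be the clique of any configuration, and let $T$ be a tree component of $H(Q)$ with
$|T|=m$. For each leaf of $T$, the heir of the side owned by that leaf lies in $T$.
Moreover, $T$ is the only tree component of $H(Q)$.
\end{claim}

\begin{proof}
Suppose that a leaf $z$ owns a side $\varphi$ whose heir is not in $T$. Replace $z$ by $q$,
obtaining the clique $Q'$. By (R1), the vertices of $T-z$ own in $Q'$ only sides that they
owned in $Q$. By (R2), none of them owns $\bar\varphi$. So the $m-1$ vertices of $T-z$ are
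incident with at most $m-2$ edges of $H(Q')$. By Lemma~\ref{lem:count}, $H(Q')$ has a tree
component with fewer than $m$ vertices, a contradiction.

If $H(Q)$ had a second tree component, Lemma~\ref{lem:feed} would put the heir of the side
owned by a leaf of $T$ in that component. We have just excluded this.
\end{proof}

From now on, fix a configuration $(S,p,p^-,p^+,c)$ with clique $Q$, and a tree component
$T$ of $H(Q)$ with $|T|=m$. Recall that $p\notin T$.

\begin{claim}\label{cl:three}
The vertex $p$ owns at least three sides in $Q$.
\end{claim}

\begin{proof}
Suppose that $p$ owns only the two sides of $c$. Let $z$ be a leaf of $T$. By
Claim~\ref{cl:stable}, $p$ owns only these two sides in $Q-z$ as well. Replace $z$ by $q$,
obtaining the clique $Q'$, in which $q$ owns both sides of a coordinate $c'$. By
Lemma~\ref{lem:own} and (R1), $p$ still owns a side of $c$ in $Q'$. Hence $c'\neq c$. But
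then Lemma~\ref{lem:sibling} shows that $p$ owns, in $Q-z$, a side of a coordinate other
than $c$. This is a contradiction.
\end{proof}

The set $Q\setminus T$ has $k+1-m$ vertices. It spans the $k-(m-1)$ edges of $H(Q)$ that
are not in $T$, so its average degree is $2$. By Claim~\ref{cl:three} and
Lemma~\ref{lem:own}, some vertex $u\in S\setminus T$ owns exactly one side $\varphi$ in
$Q$. Let $e$ be the coordinate of $\varphi$. We have $e\ne c$, because $p$ owns both sides
of $c$. By Lemma~\ref{lem:feed}, the heir $x$ of $\varphi$ lies in $T$.

Replace $u$ by $q$, obtaining the clique $Q'$. By (R2), $q$ owns $\bar\varphi$ in $Q'$.

\begin{claim}\label{cl:loop}
The vertex $q$ also owns $\varphi$ in $Q'$.
\end{claim}

\begin{proof}
Otherwise $x$ owns $\varphi$ in $Q'$, so $x$ and $q$ are adjacent in $H(Q')$. Let $T'$ be a
tree component of $H(Q')$. Since $q$ has a loop, neither $q$ nor $x$ lies in $T'$.

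A vertex of $T-x$ owns in $Q'$ only sides that it owned in $Q$. The opposite sides were
owned in $Q$ by vertices of $T$, so they are owned in $Q'$ by vertices of $T+q$. Hence, if
$T'$ intersects $T$, then $T'\subseteq T-x$, contrary to the choice of $m$. So $T'$ is
disjoint from $T$.

Let $z\ne x$ be a leaf of $T$, and let $\chi$ be the side it owns in $Q$. By
Claim~\ref{cl:stable}, the heir of $\chi$ in $Q$ is a vertex $z'\in T$. In $Q'$ the vertex
$z$ owns no side other than $\chi$, and if it owns $\chi$, then the heir is $z'$ or $q$.
Neither of these lies in $T'$. This contradicts Lemma~\ref{lem:feed}, applied to $Q'$, $T'$
and $z$.
\end{proof}

By Claim~\ref{cl:loop} and (R1), the vertices of $T$ own in $Q'$ only sides that they owned
in $Q$. So $T$ is incident with at most $m-1$ edges of $H(Q')$, and it contains a tree
component of $H(Q')$. This component has exactly $m$ vertices, by the choice of $m$.
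Applying Claim~\ref{cl:stable} to $Q'$, we conclude that
\begin{equation}\label{eq:one}
H(Q')\text{ has exactly one tree component.}
\end{equation}

Since $q$ owns both sides of $e\ne c$ in $Q'$, Lemma~\ref{lem:sibling} provides a side
$\psi$. Its coordinate $f$ differs from $c$, and we check that it also differs from $e$.
First, $\psi\ne\varphi$, because $\varphi$ is owned in $Q-u$ by $x$ and not by $p$. Second,
$\psi\ne\bar\varphi$. Otherwise $q$ would precede $u$ on $\varphi$, whereas $u$ precedes
$q$ on $\varphi$ by (R2) and Lemma~\ref{lem:sep}(a).

Put $W=S-u$. The vertex $p$ precedes all of $W$ on both sides of $c$ and on $\psi$. The
vertex $q$ precedes all of $W$ on both sides of $e$ and on $\bar\psi$. So in $H(Q')$ none
of the three edges $c,e,f$ is incident with $W$. Thus the $k-1$ vertices of $W$ are
incident with at most $k-3$ edges. By Lemma~\ref{lem:count}, $H(Q')$ has at least two tree
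components. This contradicts \eqref{eq:one} and completes the proof of
Theorem~\ref{thm:lower}. \qed

\section{Consequences on Special Classes of Graphs}

\subsection{Touching Graphs of Comparable Boxes}

Two boxes are \emph{comparable} if one of them contains a translate of the other. The
\emph{comparable box dimension} $\dim_{cb}(G)$ is the least dimension in which $G$ has a
representation by pairwise comparable full-dimensional boxes with disjoint interiors.
Clearly $\boxi(G)\le\dim_{cb}(G)$, and it is proved in \cite{DGLTU} that
$\dim_{cb}(G)\le\tw(G)+1$. So Theorem~\ref{thm:lower} gives the following.

\begin{cor}
For every $k\ge1$, the maximum comparable box dimension of a graph of treewidth $k$ is
$k+1$.
\end{cor}

\subsection{Chordal Graphs and $k$-Trees}

The proof of Lemma~\ref{lem:notree} relies on induced four-cycles, so it is not available
for chordal graphs. We work instead in $C_\infty$ and exchange many vertices of a bag at a
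time. (Box representations of large $k$-trees were studied for a different purpose in
\cite{DJMNW}.)

\begin{thm}\label{thm:ktree}
Let $1\le t\le k$ be integers with $(11k^2/t^2)^{3k/t}\le t$. Then some $k$-tree has
boxicity greater than $k+1-4t$.
\end{thm}

Put $d=k+1-4t$. We may assume that $d\ge1$, since a non-complete graph has positive
boxicity. Suppose that the theorem fails. By Lemma~\ref{lem:compact}, $C_\infty$ has a
generic $d$-dimensional box representation, which we fix. Define
\[
s=\Big\lceil\frac{t^2}{5k}\Big\rceil,\qquad
M=\Big\lfloor\frac{2k}{s}\Big\rfloor+1,\qquad
g=\Big\lfloor\frac{k+1}{t}\Big\rfloor+1,\qquad
R=M^g .
\]
Then $s\le t$, $M\le 11k^2/t^2$ and $g\le 3k/t$. Hence $R\le t$.

\begin{lem}\label{lem:batch}
Let $Q$ be a bag of $C_\infty$, let $B\subseteq Q$ have $t$ vertices, and let $F\supseteq Q$
be finite. There are a set $A\subseteq B$ of size $s$, a bag $Q'$ with
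$Q'\cap F=Q\setminus A$, a vertex $z\in Q'\setminus Q$, and sides $\sigma_a$ $(a\in A)$ in
distinct coordinates, such that $a$ owns $\sigma_a$ in $Q$ and $z$ precedes all of $Q$ on
$\bar\sigma_a$.
\end{lem}

\begin{proof}
Join two vertices of $B$ if they are the owner and the heir of a side in $Q$. This graph
has at most $2k$ edges. By Tur\'an's theorem it has an independent set of size at least
$t^2/(t+4k)\ge t^2/(5k)$. Let $A$ be an independent set of size $s$.

Using Lemma~\ref{lem:ext}, exchange the vertices of $A$ one after another for new vertices
outside $F$. Let $Q'$ be the resulting bag and $z$ the last new vertex. We can arrange that
$z$ is adjacent to all of $Q\setminus A$ and to no vertex of $A$.

For $a\in A$, let $\sigma_a$ separate $a$ from $z$. By Lemma~\ref{lem:sep}(a), $z$ precedes
all of $Q$ on $\bar\sigma_a$, and $a$ precedes all of $Q\setminus A$ on $\sigma_a$. If $a$
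did not own $\sigma_a$, then both its owner and its heir would lie in $A$, which is
impossible. So $a$ owns $\sigma_a$, and these sides are distinct. No two of them are
opposite, by Lemma~\ref{lem:sep}(b) with $y=y'=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ktree}]
We construct bags $Q_0,\dots,Q_R$ in $R$ rounds, starting from any bag $Q_0$. The vertices
of $Q_0$ are \emph{born} at time $0$, and those of $Q_j\setminus Q_{j-1}$ at time $j$. Round
$j$ creates one \emph{anchor} $z_j$, which is never removed.

Each side carries an integer \emph{stamp}. Initially the two sides of each coordinate have
stamps $0$ and $-1$. In each coordinate, the side with the smaller stamp is called
\emph{stale}. A vertex of the current bag is \emph{exposed} if it is not an anchor and owns
no stale side in that bag. There are always at least $k+1-d-R\ge t$ exposed vertices.

In round $j$, let $B$ consist of the $t$ earliest-born exposed vertices of $Q_{j-1}$, with
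ties broken arbitrarily. Apply Lemma~\ref{lem:batch} with $Q=Q_{j-1}$ and
$F=Q_0\cup\dots\cup Q_{j-1}$. Put $Q_j=Q'$ and $z_j=z$. For each $a\in A$ the side
$\sigma_a$ is not stale, so $\bar\sigma_a$ is stale; change the stamp of $\bar\sigma_a$ to
$j$. Note that the smaller stamp of a coordinate never decreases.

If a side has stamp $i\ge1$, then the anchor $z_i$ precedes all of $Q_{i-1}$ on that side.
Hence, after every round,
\begin{equation}\label{eq:stamp}
\text{the stamp of a side is at most the birth time of its owner.}
\end{equation}

For $1\le\tau\le j+1$, consider the situation after round $j$ (the initial situation if
$j=0$). Let $n_\tau(j)$ be the number of vertices of $Q_j$ born before time $\tau$. Let
$x_\tau(j)$ be the number of coordinates with both stamps less than $\tau$, and $y_\tau(j)$
the number with at least one stamp less than $\tau$. Let $f_\tau(j)$ be the number of sides
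with stamp less than $\tau$. It is non-increasing in $j$ and lies between $0$ and $2k$.

\begin{claim}\label{cl:lower}
$n_\tau(j)\ge x_\tau(j)+4t$.
\end{claim}

For $j=\tau-1$ this reads $k+1\ge d+4t$. Suppose that a later round removes a vertex $a$
born before $\tau$. By \eqref{eq:stamp}, and since $\sigma_a$ is not stale, both stamps in
the coordinate of $\sigma_a$ were less than $\tau$. After the round one of them is at least
$\tau$. The vertices removed in one round use distinct coordinates, so $n_\tau-x_\tau$
never decreases. This proves the claim.

\begin{claim}\label{cl:upper}
If round $j+1$ decreases $f_\tau$ by less than $s$, then $n_\tau(j)\le y_\tau(j)+2t$.
\end{claim}

If $Q_j$ had $t$ exposed vertices born before $\tau$, then all $s$ vertices removed in round
$j+1$ would be born before $\tau$. As just seen, $f_\tau$ would then decrease by $s$. So
there are fewer than $t$ such vertices. There are at most $R\le t$ anchors. Every other
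vertex counted by $n_\tau(j)$ owns a stale side, whose stamp is less than $\tau$ by
\eqref{eq:stamp}. There are $y_\tau(j)$ such sides. This proves the claim.

\medskip
We now choose nested intervals of rounds $J_0\supseteq J_1\supseteq\dots\supseteq J_g$ with
$|J_i|=M^{g-i}$. Write $\tau_i$ for the first round of $J_i$. Let $J_0=\{1,\dots,R\}$. Given
$J_i$, split it into $M$ intervals of equal length. Since $Ms>2k$, during one of them
$f_{\tau_i}$ decreases by less than $s$ in total. Let this interval be $J_{i+1}$. The last
interval $J_g$ consists of a single round $j+1$.

Let $0\le i<g$. Consider a coordinate counted by $y_{\tau_i}(j)$ but not by
$x_{\tau_{i+1}}(j)$. One of its stamps was changed in a round between $\tau_{i+1}$ and $j$,
hence during $J_{i+1}$. The stamp that was overwritten was the smaller one at that time, so
it was less than $\tau_i$. This change therefore decreased $f_{\tau_i}$. It follows that
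there are fewer than $s\le t$ such coordinates. Since $j+1\in J_{i+1}$,
Claims~\ref{cl:lower} and~\ref{cl:upper} give
\[
n_{\tau_{i+1}}(j)\;\ge\; x_{\tau_{i+1}}(j)+4t\;\ge\; y_{\tau_i}(j)+3t\;\ge\; n_{\tau_i}(j)+t .
\]
Summing over $i$, we obtain $k+1\ge n_{\tau_g}(j)\ge gt>k+1$, a contradiction.
\end{proof}

Take $t=\lceil 7k\log\log k/\log k\rceil$. Then
$(3k/t)\log(11k^2/t^2)\le(6/7+o(1))\log k$, while $\log t=(1-o(1))\log k$. So the hypothesis
of Theorem~\ref{thm:ktree} holds for large $k$. Combining this with
Theorem~\ref{thm:upper}, we obtain the following.

\begin{cor}
There are $k$-trees of boxicity $k-O(k\log\log k/\log k)$. Hence the maximum boxicity of a
chordal graph with clique number $\omega$ lies between
$\omega-O(\omega\log\log\omega/\log\omega)$ and $\omega$.
\end{cor}

\end{document}
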